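\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\begin{document}
\title{Low-Temperature Free Energy of the Lieb--Liniger Model to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the complete low-temperature expansion of the free energy of the Lieb--Liniger gas at arbitrary repulsion. Previously it was known explicitly through the order $T^4$. Every coefficient is expressed by a finite sum over trees that involves only ground-state data at the Fermi rapidity. The term $T^{2l}$ depends on the Luttinger liquid parameter $K$, on its derivatives, and on $l-1$ further parameters, each of which is an explicit integral over $K$ and its derivatives. We evaluate the terms $T^6$ and $T^8$ exactly and check them against independent calculations at weak and strong interactions. The formulas extend to other Galilean-invariant integrable models with nonsingular phase shifts.
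\end{abstract}
\maketitle

\textit{Introduction.---}The Lieb--Liniger gas of one-dimensional bosons with contact repulsion \cite{LL,korepin} is one of the few interacting systems with an exact equation of state. The latter is encoded in the Yang--Yang equation \cite{YY} and has been tested with cold atoms \cite{amerongen}. This equation is a nonlinear integral one, and few explicit consequences of it hold at every interaction strength.

At low temperatures, conformal field theory fixes the $T^2$ term of the free energy \cite{affleck,blote}. Panfil and Ristivojevic \cite{PR} found the $T^4$ term. They expressed it through the Luttinger liquid parameter $K$ and a parameter $K_1$ that measures the slope of the rapidity distribution at its edge. This is also the order reached in a recent review \cite{review} and used in a recent application \cite{euler}. To our knowledge, higher terms have been accessible only at weak or strong interactions \cite{guan,derosi,kerr}. An expansion in even powers of $T$ is known to exist \cite{kozlowski}, and it can be generated iteratively in terms of the resolvent of the Lieb equation \cite{slavnov}. However, the iteration produces more and more derivatives of the resolvent, and it does not show which parameters control the result.

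In this paper we find all the coefficients. The main step is to compare the thermal state with the ground state at the same \emph{pressure}. The thermal part of the chemical potential is then the derivative of a much simpler function, which has one monomial at the order $T^4$, three at $T^6$, and eight at $T^8$. We give this function to all orders and reduce every quantity in it to $K$.

\textit{Generating function for the edge derivatives.---}We set $\hbar=m=k_B=1$. For the interaction $c\,\delta(x)$ with $c>0$, the ground-state rapidity distribution and the dressed energy obey
\begin{align}
\rho(k,Q)-\int_{-Q}^{Q}dq\,\varphi(k-q)\rho(q,Q)&=\frac{1}{2\pi},\label{eq:rho}\\
\mathcal E(k)-\int_{-Q}^{Q}dq\,\varphi(k-q)\mathcal E(q)&=\frac{k^2}{2}-\mu,\label{eq:E}
\end{align}
for all real $k$. Here $\varphi(k)=c/[\pi(c^2+k^2)]$, and $\mathcal E(Q)=0$ relates the chemical potential $\mu$ to the Fermi rapidity $Q$. We write $\rho_0=\rho(Q,Q)$ and $w=\mathcal E'(Q)$. A dot denotes the total derivative with respect to $Q$ at fixed $c$ and $T$. The density $n$ and the pressure $P$ satisfy the known relations \cite{korepin,PR}
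\begin{gather}
K=4\pi^2\rho_0^2,\qquad w=\frac{n}{2\rho_0},\notag\\
\dot n=\frac K\pi,\qquad \dot P=n\dot\mu=\frac{w^2}{\pi}.\label{eq:known}
\end{gather}
We also use
\begin{align}\label{eq:bR}
b=\frac{\dot w}{w},\qquad
R=\frac{\ddot\rho_0}{2\rho_0}-\frac{\dot\rho_0^2}{\rho_0^2}=-\frac{\dot b+b^2}{2},
\end{align}
where the last equality follows from Eq.~(\ref{eq:known}). The edge derivatives $a_j$ and $e_j$ are defined by
\begin{align}
\frac{\rho(Q+s,Q)}{\rho_0}&=\sum_{j\ge0}a_j\frac{s^j}{j!},\label{eq:aj}\\
u(s)\equiv\frac{\mathcal E(Q+s)}{w}&=\sum_{j\ge0}e_j\frac{s^{j+1}}{(j+1)!},
\end{align}
so that $a_0=e_0=1$.

The distribution satisfies $[\partial_Q^2-2(\dot\rho_0/\rho_0)\partial_Q-\partial_k^2]\rho=0$ \cite{petkovic}. Substituting Eq.~(\ref{eq:aj}) gives $\dot a_{j+1}=\ddot a_j/2+Ra_j$. The first members of this hierarchy were obtained in Ref.~\cite{PR}; see also Ref.~\cite{review}. To solve it, we introduce the formal series
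\begin{align}\label{eq:A}
A(\xi)=\sum_{j\ge0}a_j\xi^j=\exp\sum_{j\ge1}\alpha_j\xi^j .
\end{align}
The function $\omega=\dot A/A=\sum_j\omega_j\xi^j$ obeys the Riccati equation $\omega=\xi(R+\dot\omega/2+\omega^2/2)$. Since $\rho(k,0)=1/2\pi$, we have $A=1$ at $Q=0$. Therefore
\begin{gather}
\alpha_j=\int_0^Q dQ'\,\omega_j(Q'),\label{eq:alpha}\\
\omega_1=R,\qquad
\omega_{j+1}=\frac{\dot\omega_j}{2}+\frac12\sum_{i=1}^{j-1}\omega_i\omega_{j-i}.\label{eq:omega}
\end{gather}
For example, $\omega_2=\dot R/2$ and $\omega_3=\ddot R/4+R^2/2$. Equation~(\ref{eq:omega}) is the familiar recurrence for the conserved densities of the Korteweg--de Vries equation \cite{miura}.

Only the integrals with odd $j$ are needed. The parts of $\omega$ that are even and odd in $\xi$ are related by $\omega_{\rm e}(1-\xi\omega_{\rm o})=\xi\dot\omega_{\rm o}/2$. At $Q=0$, Eq.~(\ref{eq:rho}) gives $\omega_j=\dot a_j=2\varphi^{(j)}(0)$, and thus $\omega_{\rm o}=0$ there. Integration yields
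\begin{align}\label{eq:even}
\sum_{j\ge1}\alpha_{2j}\xi^{2j}=-\frac12\ln(1-\xi\omega_{\rm o}).
\end{align}
The lowest case, $\alpha_2=R/2$, is the relation that eliminates the second derivative of $\rho$ in Ref.~\cite{PR}. The dressed energy brings no further parameters, since (see Appendix A)
\begin{align}\label{eq:ej}
\sum_{j\ge0}e_j\xi^j=(1+b\xi-\xi\omega)A(\xi).
\end{align}

We finally need a symmetric kernel $G(s,s')=\sum_{i,j}G_{ij}s^is'^j/(i!\,j!)$, defined in Eq.~(\ref{eq:G}) below. It describes the interaction of excitations at fixed pressure. As shown in Appendix A, all its coefficients follow from
\begin{gather}
G_{j0}=e_{j+1},\qquad G_{j1}=a_1e_{j+1}-a_{j+2},\notag\\
G_{i,j+2}=G_{i+2,j}+a_{j+2}e_{i+1}-a_{i+2}e_{j+1}.\label{eq:Gij}
\end{gather}

\textit{Dimensionless parameters.---}We call the power of inverse rapidity carried by a quantity its weight. The weights of $b$, $R$, and $G_{ij}$ are $1$, $2$, and $i+j+1$. The quantities $a_j$, $e_j$, and $\alpha_j$ have the weight $j$, and each dot adds one. If $X$ has the weight $j$, then $\hat X=(\pi n/K)^jX$ depends only on $\gamma=c/n$. Equation~(\ref{eq:known}) gives
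\begin{gather}
\hat b=1+\frac{\gamma}{2K}\frac{dK}{d\gamma},\qquad
\hat R=\frac12\biggl(\gamma\frac{d\hat b}{d\gamma}+\hat b^2-\hat b\biggr),\notag\\
\widehat{\dot X}=-\gamma\frac{d\hat X}{d\gamma}+j(1-2\hat b)\hat X.\label{eq:hat}
\end{gather}
We denote the dimensionless forms of $\dot R$ and $\ddot R$ by $\hat R_1$ and $\hat R_2$. Equation~(\ref{eq:alpha}) becomes
\begin{align}\label{eq:alphahat}
\hat\alpha_j(\gamma)=\int_\gamma^\infty\frac{d\gamma_1}{\gamma_1}
\left[\frac{\gamma_1K(\gamma_1)}{\gamma K(\gamma)}\right]^j\hat\omega_j(\gamma_1).
\end{align}
All the edge data are thus fixed by the function $K(\gamma)$, with no free constants. We abbreviate
\begin{align}\label{eq:beta}
a=\alpha_1=a_1,\qquad \beta=30\alpha_3+144a^3 .
\end{align}
In terms of the parameters $K_j=(-\pi n)^j\partial_k^j[2\pi\rho(k,Q)]^2|_{k=Q}$ of Ref.~\cite{PR}, we have $\hat a=-K_1/(2K^2)$ and $\hat\alpha_3=-K_3/(2K^4)-2\hat a\hat R-5\hat a^3/3$.

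\textit{The free energy.---}Let $f$ be the free energy per particle $F/N$ in units of $n^2/2$, and let $\tau=2T/n^2$. For every $\gamma>0$ and every $l_0\ge2$,
\begin{align}\label{eq:f}
f(\gamma,\tau)=f(\gamma,0)-\frac{K\tau^2}{12}+\sum_{l=2}^{l_0}C_{2l}\tau^{2l}+\mathcal O(\tau^{2l_0+2}).
\end{align}
To state the coefficients, we introduce $z=\pi^2T^2/(6w^2)$ and the numbers $h_j$ defined by $t/\sin t=\sum_jh_j(t^2/6)^j$. The first five are $1$, $1$, $\frac7{10}$, $\frac{31}{70}$, $\frac{381}{1400}$. For a function $\psi(s)$ we define
\begin{align}
\langle\psi\rangle_j&=\left(\frac1{u'(s)}\frac{d}{ds}\right)^{\!j}\frac{\psi(s)}{u'(s)}\bigg|_{s=0},\label{eq:bracket}\\
\mathcal L_d\psi&=\sum_{j\ge0,\ 2j+d\ge3}h_jz^j\langle\psi\rangle_{2j+d-3}.\label{eq:L}
\end{align}
Consider the sum over all trees $\mathcal T$ on the vertices $1,\dots,V$,
\begin{subequations}\label{eq:main}
\begin{align}\label{eq:tree}
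y=\sum_{V\ge1}\frac{(-1)^{V-1}}{V!}\sum_{\mathcal T}
\prod_{i=1}^V\mathcal L_{d_i}^{(i)}\prod_{(ij)\in\mathcal T}G(s_i,s_j).
\end{align}
Here $d_i$ is the degree of the vertex $i$, and $\mathcal L^{(i)}$ acts on $s_i$. The sum has the form $y=\sum_{l\ge2}y_lz^l$. The thermal shift of the chemical potential at the fixed pressure $P(Q)$ is
\begin{align}\label{eq:Delta}
\Delta=-z-\sum_{l\ge2}\left[\dot y_l-(2l-2)b\,y_l\right]z^l,
\end{align}
and the free energy at the fixed density $n(Q)$ is
\begin{align}\label{eq:F}
\frac{F-E_0}{N}=\Delta+\sum_{r\ge2}\frac{1}{r!}\left(w^2\frac{d}{dQ}\right)^{\!r-2}\frac{\dot\Delta^r}{w^{2r-4}},
\end{align}
\end{subequations}
where $E_0$ is the ground-state energy. Equation~(\ref{eq:main}), understood order by order in $T$, is our main result.

At the order $z^l$, the indices of the brackets in a tree add up to $2l-2-V$. Hence only the trees with $V\le2l-2$ contribute. Including the $V-1$ edges, we see that $y_l$ is a polynomial of the weight $2l-3$. Since $\dot z=-2bz$, Eq.~(\ref{eq:F}) takes the form $-z+\sum_{l\ge2}p_lz^l$, and
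\begin{align}\label{eq:C2l}
C_{2l}=\frac K{12}\left(\frac{K^3}{24\pi^2}\right)^{l-1}\hat p_l .
\end{align}
By Eqs.~(\ref{eq:A})--(\ref{eq:Gij}), $p_l$ is a polynomial of the weight $2l-2$ with rational coefficients. Its variables are $b$, $R$, the derivatives of $R$, and the $l-1$ parameters $\alpha_1,\alpha_3,\dots,\alpha_{2l-3}$.

The last of these parameters appears at every order. It enters $y_l$ through $e_{2l-3}$ in the trees with $V\le2$, with the coefficient $-\frac12\sum_{i=0}^lh_ih_{l-i}$. Using $(\pi t/\sin\pi t)^2=1+2\sum_{l\ge1}(2l-1)\zeta(2l)t^{2l}$, we find that the only term of $p_l$ containing it is
\begin{align}
-(2l-1)(2l-2)\,\zeta(2l)\,(6/\pi^2)^l\,b\,\alpha_{2l-3}.
\end{align}

The first three polynomials $y_l$ are evaluated in Appendix C:
\begin{subequations}\label{eq:yl}
\begin{align}
y_2={}&-\tfrac65e_1,\\
y_3={}&-\tfrac4{105}\left(30e_3-216e_1e_2+247e_1^3\right),\label{eq:y3}\\
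y_4={}&-\tfrac8{525}\bigl(63e_5-867e_1e_4-1293e_2e_3\notag\\
&+5991e_1^2e_3+8127e_1e_2^2-30779e_1^3e_2\notag\\
&+20734e_1^5+189e_1^2G_{11}\bigr).\label{eq:y4}
\end{align}
\end{subequations}
The first one gives
\begin{align}
C_4=-\frac{K^4}{720\pi^2}\bigl(4\hat b^2+6\hat a\hat b+3\hat R\bigr),
\end{align}
which is the coefficient of Ref.~\cite{PR} in our variables. The second one gives
\begin{align}
C_6={}&-\frac{K^7}{181440\pi^4}\Bigl[4\hat b\hat\beta+2160\hat a^2\hat b^2+2520\hat a\hat b^3\notag\\
&+980\hat b^4+(432\hat a^2+1356\hat a\hat b+900\hat b^2)\hat R\notag\\
&+138\hat R^2-(93\hat a+120\hat b)\hat R_1+\tfrac{15}2\hat R_2\Bigr].\label{eq:C6}
\end{align}
This expression is exact at any interaction. Compared with $C_4$ it contains one new parameter, $\hat\beta$. The exact $C_8$ follows from Eq.~(\ref{eq:yl}) by the differentiations in Eqs.~(\ref{eq:Delta}) and (\ref{eq:F}).

\textit{Weak and strong interactions.---}The limiting cases are worked out in Appendix D. At $\gamma\ll1$ we use the known series for $K$ \cite{conjectures,marino} and the known edge profile of $\rho$ \cite{popov,pustilnik,PR}. They lead to
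\begin{align}
C_6={}&-\frac{\pi^5}{4608\gamma^{9/2}}\biggl[1-\frac{19\sqrt\gamma}{4\pi}+\frac{217\gamma}{64\pi^2}\notag\\
&+\frac{864557+10044\zeta(3)}{64512\pi^3}\gamma^{3/2}+\mathcal O(\gamma^2)\biggr],\label{eq:C6weak}\\
C_8={}&\frac{11\pi^7}{81920\gamma^{13/2}}\left[1+\mathcal O(\sqrt\gamma)\right].\label{eq:C8weak}
\end{align}
Both leading terms agree with those of an ideal gas of Bogoliubov quasiparticles. This is a sensitive test of Eq.~(\ref{eq:yl}), because the individual monomials exceed their sum by a factor $\gamma^{-1/2}$ in $y_3$ and by a factor $\gamma^{-1}$ in $y_4$. At $\gamma\gg1$ we obtain
\begin{align}
C_6={}&-\frac{7(1+2/\gamma)^{10}}{1296\pi^4}\biggl[1-\frac{3232\pi^2}{147(\gamma+2)^3}\notag\\
&+\frac{11472\pi^4}{245(\gamma+2)^5}+\mathcal O(\gamma^{-6})\biggr],\label{eq:C6strong}\\
C_8={}&-\frac{377(1+2/\gamma)^{14}}{25920\pi^6}\left[1+\mathcal O(\gamma^{-3})\right].\label{eq:C8strong}
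\end{align}
All the displayed terms agree with a direct expansion of the Yang--Yang equation around free fermions.

\textit{The derivation of Eq.~(\ref{eq:main}).---}The equilibrium state is determined by \cite{YY}
\begin{align}\label{eq:YY}
\bar{\mathcal E}=\frac{k^2}2-\bar\mu-\varphi*\Lambda,\qquad P=\frac1{2\pi}\int\Lambda ,
\end{align}
where $\Lambda=T\ln(1+e^{-\bar{\mathcal E}/T})$ and the star denotes convolution. Integrals without limits run over all real rapidities. We choose $Q$ such that the ground state has the same pressure $P$. Let $\chi$ be the indicator function of $[-Q,Q]$. The ground state then obeys Eq.~(\ref{eq:YY}) with $\Lambda_0=-\chi\mathcal E$. We set
\begin{align}
\bar\mu=\mu+\Delta,\quad \bar{\mathcal E}=\mathcal E+w\eta,\quad \sigma=\Lambda+\chi\bar{\mathcal E}.
\end{align}
Subtracting the equations for the two states gives
\begin{align}\label{eq:sub}
w[\eta-\varphi*(\chi\eta)]=-\Delta-\varphi*\sigma,\quad \int\sigma=w\int\chi\eta .
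\end{align}
Let $\mathcal R(k,q)$ be the resolvent of Eq.~(\ref{eq:rho}), and let $\mathcal R_\pm(k,q)=\mathcal R(k,q)\pm\mathcal R(k,-q)$. The first equation in (\ref{eq:sub}) is solved by $w\eta=-2\pi\rho\Delta-\int dq\,\mathcal R(k,q)\sigma(q)$. Since $\int_{-Q}^Qdk\,\mathcal R(k,q)=2\pi\rho(q,Q)-1$, the second one becomes $n\Delta=-\int\rho\sigma$. Eliminating $\Delta$, we obtain
\begin{gather}
w\eta(k)=\int_0^\infty dq\,G(k-Q,q-Q)\,\sigma(q),\label{eq:fixed}\\
G(k-Q,q-Q)=\frac{4\pi}{n}\rho(k,Q)\rho(q,Q)-\mathcal R_+(k,q).\label{eq:G}
\end{gather}
In Appendix B we show that the solution of Eq.~(\ref{eq:fixed}) is smooth in $Q$ and $T$ down to $T=0$. This gives the remainder in Eq.~(\ref{eq:f}) and justifies the termwise operations below.

Next we express $\Delta$ as a derivative. We use the standard dilogarithmic action of the thermodynamic Bethe ansatz (see, e.g., Ref.~\cite{NS}), transformed to fixed pressure:
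\begin{align}
\Omega_T=\int\left[\Phi(\bar{\mathcal E})-\tfrac12\Lambda\,\varphi*\Lambda\right]-2\pi\bar\mu P,
\end{align}
where $\Phi(E)=T\int_E^\infty dE'\ln(1+e^{-E'/T})$. The derivative of the integral with respect to $P$ is $-\int\Lambda\,\partial_P(\bar{\mathcal E}+\varphi*\Lambda)=2\pi P\partial_P\bar\mu$. Hence $\partial_P\Omega_T=-2\pi\bar\mu$, and likewise $\partial_P\Omega_0=-2\pi\mu$. The difference of the two quadratic terms is
\begin{align}
\int(\Lambda+\Lambda_0)\,\varphi*(\Lambda-\Lambda_0)=-4\pi P\Delta-w\int(\Lambda+\Lambda_0)\eta .\notag
\end{align}
Inserting $\Lambda+\Lambda_0=\sigma-\chi(\bar{\mathcal E}+\mathcal E)$, we find that $Y=(\Omega_T-\Omega_0)/2$ equals
\begin{gather}
Y=\mathcal V[\eta]+\frac w2\int_0^\infty dk\,\sigma\eta,\notag\\
\mathcal V[\eta]=\int_0^\infty dk\left[\Phi(\mathcal E+w\eta)-\frac\chi2(\mathcal E+w\eta)^2\right].\label{eq:Y}
\end{gather}
Because $\dot P=w^2/\pi$, we have the exact relation $\Delta=-\dot Y/w^2$.

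We now expand $\mathcal V$ in $\eta$ and $T$. In the sense of distributions, the Sommerfeld expansion reads $\Phi\simeq\sum_jh_j(w^2z)^j\Phi_0^{(2j)}$. Here $\Phi_0(E)$ equals $E^2/2$ for $E<0$ and zero otherwise, so that $\Phi_0'''=-\delta(E)$. The term $z^j\eta^d$ of $\mathcal V$ contains $\Phi_0^{(2j+d)}(\mathcal E)$. For $j=0$ and $d\le2$ it is canceled by the subtraction in Eq.~(\ref{eq:Y}). For $j=1$ and $d=0$ it gives $w^2zQ$. All the other terms are localized at $k=Q$, where $\int_0^\infty dk\,\delta^{(j)}(\mathcal E)\psi=(-1)^jw^{-j-1}\langle\psi\rangle_j$. Regarding $\eta$ as a function of $s=k-Q$, we thus have
\begin{align}\label{eq:W}
\mathcal V\simeq w^2(zQ+\mathcal W),\qquad
\mathcal W[\eta]=\sum_{d\ge0}\frac{(-1)^d}{d!}\mathcal L_d\,\eta^d .
\end{align}
The linear functional $\mathcal M\psi=w^{-1}\int_0^\infty dk\,\sigma\psi$ is minus the variation of $\mathcal W$ in the direction $\psi$. Equations~(\ref{eq:fixed}) and (\ref{eq:Y}) become $\eta=G\mathcal M$ and $Y\simeq w^2(zQ+y)$, where
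\begin{gather}
\mathcal M\psi=\sum_{d\ge0}\frac{(-1)^d}{d!}\mathcal L_{d+1}(\eta^d\psi),\label{eq:M}\\
y=\mathcal W[\eta]+\tfrac12\mathcal MG\mathcal M.\label{eq:yM}
\end{gather}
Here each $\mathcal M$ acts on one argument of $G$. Since $w^2z$ does not depend on $Q$, the relation $\Delta=-\dot Y/w^2$ is Eq.~(\ref{eq:Delta}).

To evaluate $y$, we replace $G$ by $\lambda G$. Both $\mathcal L_1$ and $\mathcal L_2$ are $\mathcal O(z)$, so Eq.~(\ref{eq:M}) has a unique power-series solution that vanishes at $z=0$. Iteration gives it as a sum over labeled rooted trees with the factors $(-\lambda)^{V-1}/V!$. On differentiating Eq.~(\ref{eq:yM}), the terms with $\partial_\lambda\mathcal M$ cancel, leaving $\partial_\lambda y=-\mathcal MG\mathcal M/2$. This expression joins two roots by an edge, so it counts every tree once for each of its $V-1$ edges. The integration of $\lambda^{V-2}$ from $0$ to $1$ removes this multiplicity. Adding the value $y=\mathcal L_01$ at $\lambda=0$, we obtain Eq.~(\ref{eq:tree}).

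It remains to pass to a fixed $\ell=1/n$. The free energy per particle is the stationary value of $\mu(P)+\lambda\Delta(P)-P\ell$ with respect to $P$, taken at $\lambda=1$. In terms of $\ell_0=d\mu/dP$, the stationarity condition is $\ell_0=\ell-\lambda\,\partial_P\Delta(\ell_0)$. Lagrange's inversion formula gives
\begin{align}
\partial_\lambda\frac FN=\Delta(\ell_0)=\Delta+\sum_{r\ge1}\frac{(-\lambda)^r}{r!}\partial_\ell^{r-1}\left[(\partial_P\Delta)^r\partial_\ell\Delta\right].\notag
\end{align}
We integrate over $\lambda$ and use $\partial_P=(\pi/w^2)\partial_Q$ and $\partial_\ell=-(w^2/\pi)\partial_Q$. The result is Eq.~(\ref{eq:F}), which completes the derivation.

\textit{Discussion.---}The expansion (\ref{eq:f}) can be differentiated with respect to both arguments, so it determines the other thermodynamic functions to all orders. For example, the specific heat is
\begin{align}
\frac CN=\frac K6\tau-12C_4\tau^3-30C_6\tau^5-56C_8\tau^7+\mathcal O(\tau^9).
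\end{align}
The coefficient $C_4$ vanishes at $\gamma\approx0.606$ \cite{PR}. At that point the first possible correction to conformal field theory is the one given by Eq.~(\ref{eq:C6}). The coefficient $C_6$ is negative in both limits, whereas Eqs.~(\ref{eq:C8weak}) and (\ref{eq:C8strong}) show that $C_8$ changes sign.

We have established Eq.~(\ref{eq:f}) as an asymptotic series at fixed $\gamma$. It does not capture exponentially small terms, and it is not uniform as $\gamma\to0$. There the successive terms computed above decrease only for $\tau\ll\gamma$.

The algebra leading to Eqs.~(\ref{eq:main}) and (\ref{eq:yl}) does not use the Lorentzian form of $\varphi$. It suffices that $\varphi$ is real, even, and bounded and analytic in a strip, that Eq.~(\ref{eq:rho}) has a unique solution with $\rho_0>0$ for all Fermi rapidities up to $Q$, and that $\mathcal E$ vanishes only at $\pm Q$. Under these conditions the same formulas describe the solution of Eq.~(\ref{eq:YY}) that is connected to the ground state in other Galilean-invariant models. Tree expansions of the thermodynamic Bethe ansatz have been used before \cite{kostov}, with the bare kernel on the edges and Boltzmann factors at the vertices. The trees in Eq.~(\ref{eq:tree}) are built around the filled Fermi sea instead, which is why finitely many of them contribute at each order in $T$.

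In conclusion, we have expressed the whole low-temperature series of the Lieb--Liniger free energy through the function $K(\gamma)$. Each order adds one integral (\ref{eq:alphahat}). The orders $T^6$ and $T^8$ are given by Eqs.~(\ref{eq:main}), (\ref{eq:yl}), and (\ref{eq:C6}).

\onecolumngrid
\newpage
\begin{center}
{\large\textbf{End matter}}
\end{center}

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\textit{Appendix A: The resolvent at the Fermi rapidity.---}For all real $k$ and $q$, the resolvent is defined by
\begin{align}\label{eq:res}
\mathcal R(k,q)=\varphi(k-q)+\int_{-Q}^Qdk'\,\varphi(k-k')\mathcal R(k',q).
\end{align}
It satisfies $\mathcal R(k,q)=\mathcal R(q,k)=\mathcal R(-k,-q)$. We differentiate Eq.~(\ref{eq:rho}) with respect to $Q$ or $k$, and Eq.~(\ref{eq:E}) twice with respect to $k$. After integration by parts, the boundary terms act as sources, and
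\begin{align}\label{eq:three}
\partial_Q\rho=\rho_0\mathcal R_+(k,Q),\qquad
\partial_k\rho=-\rho_0\mathcal R_-(k,Q),\qquad
\mathcal E''=2\pi\rho-w\mathcal R_+(k,Q).
\end{align}
The first and the third equations give $\mathcal E''=2\pi\rho-(w/\rho_0)\partial_Q\rho$, as in Ref.~\cite{PR}. Since $2\pi\rho_0/w-\dot\rho_0/\rho_0=b$, its Taylor coefficients are $e_{j+1}=a_{j+1}+ba_j-\dot a_j$. This is Eq.~(\ref{eq:ej}).

Applying $\partial_k+\partial_q$ to Eq.~(\ref{eq:res}) in the same way gives the classical identity for difference kernels,
\begin{align}
(\partial_k+\partial_q)\mathcal R(k,q)=\mathcal R(k,-Q)\mathcal R(q,-Q)-\mathcal R(k,Q)\mathcal R(q,Q).
\end{align}
Adding its value at $-q$, we obtain $\partial_k\mathcal R_++\partial_q\mathcal R_-=-\mathcal R_-(k,Q)\mathcal R_+(q,Q)$. Let $H(s,s')=\mathcal R_-(Q+s,Q+s')$, which is symmetric. Using Eqs.~(\ref{eq:G}) and (\ref{eq:three}) with $n=2\rho_0w$, we find
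\begin{align}
G(s,0)=u''(s),\qquad H_{j0}=-a_{j+1},\qquad G_{i+1,j}=H_{i,j+1}+a_{i+1}e_{j+1}.
\end{align}
The first relation gives $G_{j0}$, and the last one at $i=0$ gives $G_{j1}$. The last one also shows that both $G_{i+2,j}-a_{i+2}e_{j+1}$ and $G_{i,j+2}-a_{j+2}e_{i+1}$ equal $H_{i+1,j+1}$. This proves Eq.~(\ref{eq:Gij}).

\medskip
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

\textit{Appendix B: Smoothness at zero temperature.---}Reference~\cite{kozlowski} proves that the expansion exists at a fixed chemical potential. We also need to differentiate it with respect to $Q$, so we give a direct argument. Let $\mathcal B$ be the Banach space of even functions that are real on the real axis, and bounded and analytic in $|{\rm Im}\,k|<c/2$. Take $Q$ near some $Q_0>0$, and take $\eta$ small in $\mathcal B$. The dressed energy increases for $k>0$ \cite{korepin}. Therefore $\mathcal E+w\eta$ has a positive derivative near $Q_0$, stays away from zero elsewhere on $k\ge0$, and grows as $k^2/2$.

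Consider $\int_0^\infty dq\,g(q)\Lambda(q)$, where $g$ is smooth in $(q,Q)$, bounded in $q$ together with its derivatives, and either scalar or $\mathcal B$-valued. The kernel $G$ is such a function by Eq.~(\ref{eq:res}). We split the integral with a smooth cutoff around $Q_0$. Outside the cutoff, $\Lambda$ differs from $\max(-\bar{\mathcal E},0)$ by $|T|\ln(1+e^{-|\bar{\mathcal E}/T|})$. This difference and all its derivatives vanish faster than any power of $T$, with bounds integrable in $q$. Inside the cutoff we use $E=\mathcal E+w\eta$ as the variable of integration. The integral becomes
\begin{align}
\int dE\,\tilde g(E)\,T\ln(1+e^{-E/T})=\int dt\,\frac{\tilde g_2(Tt)}{4\cosh^2(t/2)},\qquad
\tilde g_2(E)=\int_{-\infty}^EdE'\,(E-E')\tilde g(E').
\end{align}
Here $\tilde g$ has compact support and is smooth in $(E,\eta,Q)$. The function $\tilde g_2$ and its derivatives grow at most linearly. The right-hand side is thus smooth in $(T,\eta,Q)$, including at $T=0$, and it is even in $T$. The same argument with one more integration applies to $\mathcal V$.

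It follows that the right-hand side of Eq.~(\ref{eq:fixed}) is a smooth map into $\mathcal B$. At $T=0$ and $\eta=0$ it vanishes. Its derivative with respect to $\eta$ vanishes there as well, because $\mathcal E<0$ exactly on $(-Q,Q)$. The implicit function theorem then gives a solution $\eta$ that is smooth in $(T,Q)$ and even in $T$. With $n\Delta=-\int\rho\sigma$ it solves Eq.~(\ref{eq:YY}). This is the equilibrium state, since for given $\bar\mu$ and $T>0$ the Yang--Yang equation has only one solution with bounded $\bar{\mathcal E}-k^2/2$ \cite{kozlowski}. Hence $\Delta$ and $Y$ are smooth. So is the Legendre transform $F/N$, because $d^2\mu/dP^2=-\pi^2/w^4\ne0$. Taylor's theorem now gives Eq.~(\ref{eq:f}), locally uniformly in $\gamma$, and allows its termwise differentiation.

\medskip
\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}

\textit{Appendix C: Evaluation through the order $T^8$.---}With $\psi_j=\psi^{(j)}(0)$, Eq.~(\ref{eq:bracket}) gives
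\begin{align}
\langle\psi\rangle_0={}&\psi_0,\qquad \langle\psi\rangle_1=\psi_1-e_1\psi_0,\qquad
\langle\psi\rangle_2=\psi_2-3e_1\psi_1+(3e_1^2-e_2)\psi_0,\notag\\
\langle\psi\rangle_3={}&\psi_3-6e_1\psi_2+(15e_1^2-4e_2)\psi_1-(e_3-10e_1e_2+15e_1^3)\psi_0,
\end{align}
and in general $\langle\psi\rangle_{j+1}=\langle(\psi/u')'\rangle_j$. At the lowest order, Eq.~(\ref{eq:M}) reads $\mathcal M\psi=z\psi_0$, and so $\eta=zG(s,0)=zu''(s)$. One iteration gives $\mathcal M\psi=z\psi_0+z^2\mathcal M_2\psi+\mathcal O(z^3)$, where
\begin{align}
\mathcal M_2\psi=\tfrac7{10}\langle\psi\rangle_2-\langle u''\psi\rangle_1+\tfrac12\langle u''^2\psi\rangle_0
=\tfrac1{10}\left[7\psi_2-31e_1\psi_1+(36e_1^2-17e_2)\psi_0\right].
\end{align}
We expand Eq.~(\ref{eq:yM}) around $\eta=zu''$. The deviation is $\mathcal O(z^2)$ and the second variation of $\mathcal W$ is $\mathcal O(z)$. Therefore
\begin{align}
y=\mathcal W[zu'']+\tfrac12z^2e_1-\tfrac12z^4\mathcal M_2G\mathcal M_2+\mathcal O(z^5).
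\end{align}
Collecting the powers of $z$, we obtain
\begin{align}
y_2&=\tfrac7{10}\langle1\rangle_1-\langle u''\rangle_0+\tfrac12e_1,\notag\\
y_3&=\tfrac{31}{70}\langle1\rangle_3-\tfrac7{10}\langle u''\rangle_2+\tfrac12\langle u''^2\rangle_1-\tfrac16\langle u''^3\rangle_0,\notag\\
y_4&=\tfrac{381}{1400}\langle1\rangle_5-\tfrac{31}{70}\langle u''\rangle_4+\tfrac7{20}\langle u''^2\rangle_3-\tfrac16\langle u''^3\rangle_2+\tfrac1{24}\langle u''^4\rangle_1-\tfrac12\mathcal M_2G\mathcal M_2.\label{eq:ysum}
\end{align}
With $\langle u''\rangle_2=e_3-4e_1e_2+3e_1^3$ and $\langle u''^2\rangle_1=2e_1e_2-e_1^3$, the first two lines give $y_2$ and $y_3$ of Eq.~(\ref{eq:yl}). For the third line we rewrite Eq.~(\ref{eq:Gij}) as $G_{i,j+2}=G_{i+2,j}+e_{j+1}G_{i1}-e_{i+1}G_{j1}$. It gives
\begin{align}
G_{12}=e_4-e_2^2+e_1G_{11},\qquad G_{22}=e_5-e_2e_3+e_1G_{12}.
\end{align}
The six contributions to $y_4$ are listed in Table~\ref{table}. Their sum is Eq.~(\ref{eq:y4}).

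\begin{table}[h]
\caption{Coefficients of the monomials in the last line of Eq.~(\ref{eq:ysum}). The first six rows, multiplied by the factors in the second column, add up to $4200y_4$.}\label{table}
\begin{ruledtabular}
\begin{tabular}{lrrrrrrrrr}
 & factor & $e_5$ & $e_1e_4$ & $e_2e_3$ & $e_1^2e_3$ & $e_1e_2^2$ & $e_1^3e_2$ & $e_1^5$ & $e_1^2G_{11}$\\
\hline
$\langle1\rangle_5$ & $1143$ & $-1$ & $21$ & $35$ & $-210$ & $-280$ & $1260$ & $-945$ & $0$\\
$\langle u''\rangle_4$ & $-1860$ & $1$ & $-11$ & $-15$ & $60$ & $70$ & $-210$ & $105$ & $0$\\
$\langle u''^2\rangle_3$ & $1470$ & $0$ & $2$ & $6$ & $-13$ & $-20$ & $40$ & $-15$ & $0$\\
$\langle u''^3\rangle_2$ & $-700$ & $0$ & $0$ & $0$ & $3$ & $6$ & $-10$ & $3$ & $0$\\
$\langle u''^4\rangle_1$ & $175$ & $0$ & $0$ & $0$ & $0$ & $0$ & $4$ & $-1$ & $0$\\
$100\,\mathcal M_2G\mathcal M_2$ & $-21$ & $49$ & $-385$ & $-287$ & $504$ & $1728$ & $-3456$ & $1296$ & $576$\\
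\hline
$4200y_4/64$ & & $-63$ & $867$ & $1293$ & $-5991$ & $-8127$ & $30779$ & $-20734$ & $-189$\\
\end{tabular}
\end{ruledtabular}
\end{table}

To obtain $C_6$, we use Eqs.~(\ref{eq:A}), (\ref{eq:even}), and (\ref{eq:ej}), which give
\begin{gather}
e_1=a+b,\qquad e_2=\tfrac12a^2+ab-\tfrac12R,\qquad
e_3=\alpha_3+\tfrac16a^3+\tfrac12(a^2b-aR+bR-\dot R),\\
y_3=-\tfrac4{105}\bigl(\beta+432a^2b+525ab^2+247b^3+93aR+123bR-15\dot R\bigr).
\end{gather}
The required derivatives are $\dot a=R$, $\dot b=-b^2-2R$, and
\begin{align}\label{eq:betadot}
\dot\beta=432a^2R+15R^2+\tfrac{15}2\ddot R .
\end{align}
Equation~(\ref{eq:Delta}) then reads $\Delta=-z-D_2z^2-D_3z^3+\mathcal O(z^4)$, with $D_2=\frac65(R+2ab+3b^2)$ and
\begin{align}
D_3=\tfrac4{105}\bigl[&4b\beta+2160a^2b^2+3150ab^3+1729b^4+(432a^2+1608ab+1572b^2)R\notag\\
&+138R^2-(93a+183b)\dot R+\tfrac{15}2\ddot R\bigr].
\end{align}
To this order, the right-hand side of Eq.~(\ref{eq:F}) is $\Delta+\frac12\dot\Delta^2+\frac12\dot\Delta^2\ddot\Delta-\frac13b\dot\Delta^3$. Hence $p_2=-D_2+2b^2$ and
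\begin{align}
p_3&=-D_3+2b(4bD_2-\dot D_2)-8b^2R-\tfrac{44}3b^4\notag\\
&=-D_3+\tfrac4{105}\bigl(630ab^3+749b^4+252abR+672b^2R-63b\dot R\bigr).
\end{align}
Substitution into Eq.~(\ref{eq:C2l}) yields Eq.~(\ref{eq:C6}).

\medskip
\setcounter{equation}{0}
\renewcommand{\theequation}{D\arabic{equation}}

\textit{Appendix D: Limiting cases and checks.---}At weak interactions we take two asymptotic results from the literature. Neither is used in the derivation of Eqs.~(\ref{eq:main})--(\ref{eq:C6}). The first is
\begin{align}\label{eq:Kweak}
K^{-2}=4x^2\left[1-x+\frac{4-3\zeta(3)}8x^3+\mathcal O(x^4)\right],\qquad x=\frac{\sqrt\gamma}{2\pi},
\end{align}
which follows from the ground-state energy \cite{conjectures,marino}. The second is the edge profile at $Q/c\to\infty$, which also gives the limits of the edge derivatives \cite{popov,pustilnik,PR}. For $s>0$,
\begin{align}
\frac{\rho(Q+s,Q)}{\rho_0}\to\frac1\pi\int_0^\infty\frac{dt}t\sin(2\pi t)\,\Gamma^*(t)\,e^{-2\pi ts/c},\qquad
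\Gamma^*(t)=\frac{\Gamma(t)\,e^t\,t^{1/2-t}}{\sqrt{2\pi}}.
\end{align}
The Laplace transform of this profile with respect to $2\pi s/c$ is $1/[t\Gamma^*(t)]$. To see this, one wraps the inversion contour around the negative axis and uses $1/\Gamma^*(-t\pm i0)=\Gamma^*(t)(1-e^{\mp2\pi it})$. Watson's lemma and Stirling's series then give the limits $\alpha_j^*=-(2\pi/c)^jB_{j+1}/[j(j+1)]$, where $B_j$ are the Bernoulli numbers. In particular,
\begin{align}
\alpha_1^*\equiv a_*=-\frac\pi{6c},\qquad \alpha_3^*=-\frac{24}5a_*^3,\qquad \alpha_5^*=\frac{6912}{35}a_*^5 ,
\end{align}
and thus $\beta\to0$. We insert Eq.~(\ref{eq:Kweak}) into Eq.~(\ref{eq:hat}), and integrate $\dot a=R$ and Eq.~(\ref{eq:betadot}) with these limits. Omitting higher powers of $x$, we find
\begin{align}
\hat b&=\frac34+\frac x8+\frac{x^2}8+\frac{9\zeta(3)-4}{64}x^3, &
\hat R&=-\frac3{32}+\frac x{16}+\frac{13x^2}{128}+\frac{9\zeta(3)-3}{64}x^3,\notag\\
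\hat R_1&=\frac3{32}-\frac{3x}{64}-\frac{3x^2}{16}, &
\hat R_2&=-\frac9{64}+\frac{3x}{128},\notag\\
\hat a&=-\frac1{12x}+\frac{11}{48}-\frac{19x}{192}+\frac{6\zeta(3)-37}{384}x^2, &
\hat\beta&=\frac9{16x^2}-\frac{69}{32x}+\frac{1925}{512}-\frac{4557+2052\zeta(3)}{4096}x .
\end{align}
The series for $\hat a$ reproduces the first four terms of $K_1$ in Ref.~\cite{PR}. The square bracket in Eq.~(\ref{eq:C6}) equals
\begin{align}
\frac{315}{32x^2}-\frac{4095}{32x}+\frac{257985}{512}+\frac{715405-2700\zeta(3)}{4096}x+\mathcal O(x^2),
\end{align}
which leads to Eq.~(\ref{eq:C6weak}).

For $C_8$ we factor Eq.~(\ref{eq:ej}) as $S(a_*\xi)(1+r_1\xi+r_2\xi^2+\cdots)$, where $S(a_*\xi)=\exp\sum_j\alpha_j^*\xi^j$. With $\tilde a=a-a_*$,
\begin{gather}
S(t)=1+t+\frac{t^2}2-\frac{139t^3}{30}-\frac{571t^4}{120}+\frac{163879t^5}{840}+\cdots,\qquad
r_1=\tilde a+b,\qquad r_2=\frac{\tilde a^2}2+\tilde ab-\frac R2 .
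\end{gather}
All $\hat r_j$ stay finite as $\gamma\to0$, while $\hat a_*\simeq-\pi/(6\sqrt\gamma)$. We also have $G_{11}=\frac{77}{15}a_*^3+r_1a_*^2+2r_2a_*+\cdots$. In Eq.~(\ref{eq:y4}) the terms with $a_*^5$ and $a_*^4$ cancel, leaving
\begin{align}
y_4=\tfrac8{525}\left(11664r_2-68040r_1^2\right)a_*^3+\mathcal O(a_*^2).
\end{align}
Since $\hat r_1\to15/16$ and $\hat r_2\to105/512$, we obtain $\hat y_4\simeq-4374\hat a_*^3/5$. Equation~(\ref{eq:Delta}) gives $\hat p_4\simeq11\hat y_4/2$, because the nonlinear terms of Eq.~(\ref{eq:F}) are only $\mathcal O(\hat a_*^2)$. This is Eq.~(\ref{eq:C8weak}).

For comparison, the thermal free energy per unit length of Bogoliubov quasiparticles with the velocity $v=n\sqrt\gamma$ is
\begin{align}
-\frac1\pi\int_0^\infty\frac{dE\,k(E)}{e^{E/T}-1},\qquad
k(E)=\frac Ev\left(1-\frac{E^2}{8v^4}+\frac{7E^4}{128v^8}-\frac{33E^6}{1024v^{12}}+\cdots\right).
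\end{align}
Termwise integration reproduces the leading terms of Eqs.~(\ref{eq:C6weak}) and (\ref{eq:C8weak}).

At strong interactions we first remove the constant $\varphi(0)=1/(\pi c)$ from the kernel. By Eq.~(\ref{eq:rho}), this divides $\rho$ by $1+2/\gamma$. It replaces $n$ by $\tilde n=n/(1+2/\gamma)$ and leaves $w$, $a_j$, $b$, and $R$ unchanged. This is the known excluded-volume shift \cite{derosi,jiang}. For the remaining kernel, one iteration of Eq.~(\ref{eq:rho}) gives
\begin{align}
2\pi\tilde\rho(k,Q)=1-\frac{2Qk^2+2Q^3/3}{\pi c^3}+\frac{2Qk^4+4Q^3k^2+2Q^5/5}{\pi c^5}+\mathcal O(c^{-6}).
\end{align}
Let $\epsilon_3=\pi^2/(\gamma+2)^3$ and $\epsilon_5=\pi^4/(\gamma+2)^5$. In units where $\pi\tilde n=1$, and up to $\mathcal O(\gamma^{-6})$,
\begin{gather}
w=1+\tfrac83\epsilon_3-\tfrac{32}5\epsilon_5,\qquad b=1+\tfrac83\epsilon_3-\tfrac{96}5\epsilon_5,\qquad a=-4\epsilon_3+16\epsilon_5,\qquad \alpha_3=48\epsilon_5,\notag\\
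R=-8\epsilon_3+64\epsilon_5,\qquad \dot R=-8\epsilon_3+192\epsilon_5,\qquad \ddot R=384\epsilon_5 .
\end{gather}
With $z_0=\pi^2T^2/6$, these values give
\begin{align}\label{eq:p3strong}
p_3z^3=\left(-\frac{112}3+\frac{51712}{63}\epsilon_3-\frac{61184}{35}\epsilon_5\right)z_0^3,
\end{align}
which is Eq.~(\ref{eq:C6strong}). At $\epsilon_3=\epsilon_5=0$ we have $w=Q$ and $e_1=1/Q$, while $G_{11}$ and all $e_j$ with $j\ge2$ vanish. Equations~(\ref{eq:main}) and (\ref{eq:yl}) then give
\begin{align}\label{eq:ff}
\frac{F-E_0}N=-z_0-\frac85z_0^2-\frac{112}3z_0^3-\frac{12064}5z_0^4+\cdots .
\end{align}
The last term is Eq.~(\ref{eq:C8strong}).

These results can be checked without Eq.~(\ref{eq:main}). Equation~(\ref{eq:ff}) coincides with the Sommerfeld series of the ideal Fermi gas. Moreover, first-order perturbation theory for Eq.~(\ref{eq:YY}) in the kernel $-\epsilon_3k^2+\epsilon_5k^4$ changes $F/N$ by
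\begin{align}
2\epsilon_3\left(I_2^2+\frac{I_4}3\right)-2\epsilon_5\left(3I_2I_4+\frac{I_6}5\right),\qquad
I_j=\int_0^\infty\frac{dk\,k^j}{1+e^{(k^2/2-\bar\mu)/T}},
\end{align}
where $\bar\mu$ is fixed by $I_0=1$. Through the order $z_0^3$ we have $I_2=\frac13+2z_0+\frac{48}5z_0^2+\frac{1120}3z_0^3$ and $I_4=\frac15+4z_0+\frac{52}5z_0^2+\frac{12928}{35}z_0^3$, and the cubic term of $I_6$ is $\frac{3608}7z_0^3$. These values reproduce both corrections in Eq.~(\ref{eq:p3strong}).

\end{document}
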